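\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sat}{\mathrm{sat}}
\newcommand{\Gnp}{\mathbb{G}(n,p)}
\newcommand{\whp}{{\sl whp}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf Bipartite saturation in random graphs via sunflowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The saturation number $\sat(G,F)$ is the least size of a maximal $F$-free
subgraph of $G$. Miralaei, Mohammadian, Tayfeh-Rezaie, and Zhukovskii proved two
lower bounds on $\sat(\Gnp,K_{s,t})$ by two different arguments. We give one
short argument, based on sunflowers, which yields a bound at least as strong as
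both. We also shorten the proof of their upper bound on $\sat(\Gnp,F)$ for
bipartite $F$.
\end{abstract}

\section{Introduction}

We consider only finite simple graphs. Given graphs $G$ and $F$, call a spanning
subgraph $H$ of $G$ \emph{$F$-saturated in $G$} if $H$ contains no copy of $F$,
while $H+e$ contains one for every edge $e$ of $G$ missing from $H$. Let
$\sat(G,F)$ be the least number of edges of such a subgraph, and write
$\sat(n,F)$ when $G$ is the complete graph $K_n$. The subject goes back to Zykov
\cite{zyk} and to Erd\H{o}s, Hajnal, and Moon \cite{EHM}. For the complete
bipartite graph $K_{s,t}$ with $t\ge s$, Bohman, Fonoberova, and Pikhurko
\cite{BFP} obtained
\[
\sat(n,K_{s,t})=\left(\frac{2s+t-3}{2}+o(1)\right)n.
\]
Mohammadian, Poursoltani, and Tayfeh-Rezaie \cite{MPT} later found a short proof
with a bounded error term.

Let $\Gnp$ be the random graph on $n$ vertices whose edges appear independently
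with a constant probability $p\in(0,1)$. An event holds \whp{} if its probability
tends to $1$ as $n\to\infty$. Kor\'andi and Sudakov \cite{KS} were the first to
take $\Gnp$ as the host graph, and they showed that $\sat(\Gnp,K_r)$ has order
$n\log n$ \whp{} for $r\ge3$. For bipartite $F$ the answer is $O(n)$, by a theorem
of Diskin, Hoshen, and Zhukovskii \cite{DHZ}. Demidovich, Skorkin, and Zhukovskii
\cite{DSZ} gave explicit linear bounds for $F=K_{2,2}$. The following two
theorems are the main results of Miralaei, Mohammadian, Tayfeh-Rezaie, and
Zhukovskii \cite{MMTZ}.

\begin{theorem}[\cite{MMTZ}]\label{th:upper}
Fix $p\in(0,1)$ and a bipartite graph $F$ without isolated vertices. Name the two
parts of the $i$-th component of $F$ as $A_i$ and $B_i$ so that $|A_i|\le|B_i|$.
Put $a=\max_i|A_i|$, and let $\delta$ be the least degree of a vertex lying in a
part $A_i$ of size $a$. Then, \whp{}
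\[
\sat\big(\Gnp,F\big)\le
\left(\frac{\delta-1}{p^{a-1}}-\frac{\delta-2a+1}{2}+o(1)\right)n.
\]
\end{theorem}

\begin{theorem}[\cite{MMTZ}]\label{th:old}
Fix $p\in(0,1)$ and integers $t\ge s\ge2$. Then, \whp{}
\[
\sat\big(\Gnp,K_{s,t}\big)\ge
\left(\max\left\{\frac{2s+t-3}{2},\ \frac{t-s}{4p^{s-1}}+\frac{s-1}{2}\right\}
+o(1)\right)n.
\]
\end{theorem}

Theorem \ref{th:old} is the harder of the two, and its two terms are treated
separately in \cite{MMTZ}. The first comes from counting paths of length three,
Ramsey's theorem, and Janson's inequality. The second comes from splitting the
vertices into three degree ranges and estimating how many edges of $\Gnp$ are
saturated by each of three corresponding families of $(s-1)$-sets. We replace all
of this by a single argument, which proves the following.

\begin{theorem}\label{th:new}
Fix $p\in(0,1)$ and integers $t\ge s\ge2$. Then, \whp{}
\[
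\sat\big(\Gnp,K_{s,t}\big)\ge
\left(\frac{2s+t-3}{2}+\frac{t-s}{2}\left(\frac1{p^{s-1}}-1\right)+o(1)\right)n.
\]
\end{theorem}

The coefficient of $n$ here is clearly at least $(2s+t-3)/2$. It also equals
$\frac{t-s}{2p^{s-1}}+\frac{3(s-1)}{2}$, and so Theorem \ref{th:new} implies
Theorem \ref{th:old}.

The proof, given in Section \ref{sc:lower}, uses saturation only once, for one
missing edge between two sunflowers. This shows that almost all vertices fall into
a few classes, each with $s-1$ common neighbors. It also forces edges inside every
class, which accounts for the first term, and between every two classes, which
accounts for the second. Two closing remarks double the second term and show that
$\sat(\Gnp,K_{s,t})$ is never asymptotic to $\sat(n,K_{s,t})$ for $t\ge s\ge2$.
The latter was left open in \cite{MMTZ} for $s=t$ and for large $p$.

Several ingredients are borrowed. Claim \ref{cl:ER} is the inductive step of the
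sunflower lemma of Erd\H{o}s and Rado \cite{ER}, and Observation \ref{ob:KST} is
the count of K\H{o}v\'ari, S\'os, and Tur\'an \cite{KST}. The closest relative of
Claim \ref{cl:two} is \cite[Lemma 3.1]{MPT}, where an iterated pigeonhole argument
finds common neighbors of bounded-degree vertices when the host graph is $K_n$.
The use of common neighborhoods of $(s-1)$-sets and the removal of their overlaps
in the final count follow \cite{MMTZ}. Our proof of Theorem \ref{th:upper} in
Section \ref{sc:upper} keeps the construction of \cite{DHZ,MMTZ}. The changes are
an added clique, which makes the separate treatment of star forests in \cite{MMTZ}
unnecessary, and a shorter edge count.

\section{Notation and preliminaries}

For a graph $G$ and a set $Y$ of its vertices, $N_G(Y)$ is the set of
\emph{common} neighbors of $Y$, with $N_G(\varnothing)=V(G)$. The neighborhood
and the degree of a vertex $x$ are $N_G(x)$ and $d_G(x)$. We write $E_G(X)$ for
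the set of edges inside $X$, and $E_G(X,Y)$ for the set of edges between disjoint
sets $X$ and $Y$. Logarithms are natural, $n$ is large, and
$\ell=\lceil\log n\rceil$ throughout.

We use the Chernoff bounds \cite[Section 2.1]{JLR}: if $\xi$ is binomial with at
most $n$ trials and mean $\mu$, then $\Pr(\xi\le\mu/2)\le e^{-\mu/8}$ and
$\Pr(|\xi-\mu|\ge z)\le2e^{-2z^2/n}$ for $z>0$. Theorem \ref{th:new} needs only
two properties of the random graph.

\begin{lemma}\label{lm:random}
For fixed $p\in(0,1)$ and $s\ge2$, the following hold in $\Gnp$ \whp.
\begin{itemize}
\item[\rm(i)] Any two disjoint sets of $\ell^2$ vertices are joined by more than
$s\ell^3$ edges.
\item[\rm(ii)] Any $s-1$ vertices have at most $p^{s-1}n+n^{2/3}$ common neighbors.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), there are at most $n^{2\ell^2}\le e^{2\ell^3}$ pairs of sets, and each
fails with probability at most $e^{-p\ell^4/8}$. In (ii), there are at most
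$n^{s-1}$ sets, and each fails with probability at most $2e^{-2n^{1/3}}$.
\end{proof}

\begin{observation}\label{ob:KST}
In a $K_{s,t}$-free graph, any $s$ vertices have at most $t-1$ common neighbors.
Hence, for every vertex set $X$, at most $t|X|^s$ vertices have $s$ or more
neighbors in $X$.
\end{observation}

\section{Upper bound for bipartite graphs}\label{sc:upper}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Put $f=|V(F)|$, $q=p^{a-1}$, and $k=\ell^2$. Let $F_0$ be the union of the
components of $F$ with $|A_i|=a$. We may assume that the first component $F_1$
belongs to $F_0$ and has a vertex $v\in A_1$ of degree $\delta$.

Fix disjoint $(a-1)$-sets $Y_1,\ldots,Y_k$ of vertices of $G\sim\Gnp$, all empty if
$a=1$, and let $L$ be the set of the other vertices. For $x\in L$, let $\tau(x)$
be the least $i$ with $Y_i\subseteq N_G(x)$, or $k+1$ if there is none. The
variables $\tau(x)$ are independent, and each is a geometric variable of mean
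$1/q$ truncated at $k+1$. By $n(1-q)^k\to0$ and Chebyshev's inequality, \whp{}
\begin{equation}\label{eq:tau}
\max_{x\in L}\tau(x)\le k
\qquad\text{and}\qquad
\sum_{x\in L}\tau(x)\le\left(\frac1q+o(1)\right)n,
\end{equation}
and, if $a\ge2$, each of the values $1,\ldots,f$ is taken $\Omega(n)$ times. Also,
$L$ contains a clique $K$ of order $|V(F_0)|-1$ \whp, since it contains
$\Omega(n)$ disjoint sets of this size.

Let $W_i=\{x\in L\setminus K\mid\tau(x)=i\}$ and $I=\{i\mid |W_i|\ge f\}$. Take the
clique $K$ together with the complete bipartite graphs between $Y_i$ and $W_i$ for
$i\in I$. No component of $F_0$ fits into one of these bipartite graphs, as both
its parts have at least $a$ vertices, and $F_0$ does not fit into $K$. So this
graph is $F$-free. Extend it to a maximal $F$-free spanning subgraph $H$ of $G$.

\begin{claim}\label{cl:deg}
If $i\in I$ and $x\notin Y_i$, then $|N_H(x)\cap W_i|\le\delta-1$.
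\end{claim}

\begin{proof}
Otherwise, embed $F_1$ in $H$ by sending $v$ to $x$, $A_1\setminus\{v\}$ to $Y_i$,
and $B_1$ into $W_i\setminus\{x\}$, with the neighbors of $v$ going to neighbors of
$x$. The rest of $F_0$ has at most $|K|-1$ vertices and fits into
$K\setminus\{x\}$. There are at most $f-2$ further components, and none if $a=1$.
Embed each of them in its own set $Y_j\cup W_j$ with $j\le f$, $j\ne i$, and
$x\notin Y_j\cup W_j$. This gives a copy of $F$ in $H$, a contradiction.
\renewcommand{\qedsymbol}{$\diamond$}
\end{proof}

The set $R$ of vertices outside $\bigcup_{i\in I}W_i$ has size $O(\log^2n)$. By
Claim \ref{cl:deg}, at most $|R|^2+(\delta-1)k|R|+(a-1)n$ edges of $H$ meet $R$.
Moreover, a vertex $x\notin R$ has at most $\delta-1$ neighbors in its own set
$W_{\tau(x)}$ and in each earlier set $W_i$ with $i\in I$. Hence, by \eqref{eq:tau},
\[
|E(H)|\le(a-1)n+(\delta-1)\sum_{x\in L}\left(\tau(x)-\frac12\right)+o(n)
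\le\left(a-1+\frac{\delta-1}{q}-\frac{\delta-1}{2}+o(1)\right)n,
\]
which is the required bound.
\end{proof}

\section{Lower bound for $\boldsymbol{K_{s,t}}$}\label{sc:lower}

\begin{proof}[Proof of Theorem \ref{th:new}]
Let $G$ have the two properties in Lemma \ref{lm:random}, and let $H$ be
$K_{s,t}$-saturated in $G$. Adjacency and neighborhoods refer to $H$ unless $G$ is
mentioned. We may assume that $|E(H)|=O(n)$, as otherwise there is nothing to
prove. Then the set
\[
U=\{x\in V(G)\mid d_H(x)<\ell\}
\]
contains all but $o(n)$ vertices. Put $m=t\ell^{3s}+2\ell^2$.

A \emph{sunflower with core $Y$} is a set of $m$ vertices $x\in U\cap N(Y)$ whose
\emph{petals} $N(x)\setminus Y$ are pairwise disjoint. Since $m\ge t$, a core has
at most $s-1$ vertices. We say that a vertex \emph{sees} a set $Z$ if $|Z|=s-1$
and the vertex has at least $t-1$ neighbors in $N(Z)$.

\begin{claim}\label{cl:two}
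Let $A$ and $B$ be sunflowers, possibly equal, with cores $Y$ and $Z$. Then some
vertex of $A$ sees $Z$, or some vertex of $B$ sees $Y$.
\end{claim}

\begin{proof}
Take $A'\subseteq A$ of size $\ell^2$, and let $T$ be the union of its petals, so
that $|T|\le\ell^3$. At most $t\ell^{3s}$ vertices have $s$ or more neighbors in
$T$, and each of them lies in at most one petal of $B$. So there is a set
$B'\subseteq B\setminus A'$ of size $\ell^2$ whose petals avoid these vertices.

Each $y\in B'$ has fewer than $\ell$ neighbors in $A'$, and its petal sends edges to
at most $(s-1)\ell$ petals of $A'$. Thus, at most $s\ell^3$ pairs in $A'\times B'$
are adjacent or have an edge between their petals. By Lemma \ref{lm:random}(i),
there are $x\in A'$ and $y\in B'$ such that $xy\in E(G)\setminus E(H)$ and no vertex
of $N(x)\setminus Y$ is adjacent to a vertex of $N(y)\setminus Z$.

Adding $xy$ creates a copy of $K_{s,t}$. So there are sets $P\subseteq N(y)$ and
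$Q\subseteq N(x)$, of sizes $s-1$ and $t-1$ in some order, which are completely
joined in $H$. By the choice of $x$ and $y$, we have $P\subseteq Z$ or
$Q\subseteq Y$. If $P\subseteq Z$, then $|Z|\le s-1\le|P|$ gives $P=Z$, $|Z|=s-1$,
and $|Q|=t-1$. As $Q\subseteq N(x)\cap N(Z)$, the vertex $x$ sees $Z$. In the same
way, $Q\subseteq Y$ implies that $y$ sees $Y$.
\renewcommand{\qedsymbol}{$\diamond$}
\end{proof}

\begin{claim}\label{cl:ER}
If $A\subseteq U\cap N(Y)$ contains no sunflower with core $Y$, then all but at most
$m$ vertices of $A$ are covered by at most $m\ell$ sets $N(Y\cup\{v\})$ with
$v\notin Y$.
\end{claim}

\begin{proof}
Take a maximal subset of $A$ with pairwise disjoint petals. It has fewer than $m$
vertices, so its petals contain at most $m\ell$ vertices in total. By maximality,
every other vertex of $A$ is adjacent to one of those.
\renewcommand{\qedsymbol}{$\diamond$}
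\end{proof}

The next two claims follow by combining the previous two.

\begin{claim}\label{cl:cover}
There are distinct $(s-1)$-sets $Y_1,\ldots,Y_k$ with $k\le(m\ell)^{s-1}$ such that
$N(Y_1),\ldots,N(Y_k)$ cover all but $o(n)$ vertices.
\end{claim}

\begin{proof}
Claim \ref{cl:two} with $A=B$ shows that every core has exactly $s-1$ vertices. So
Claim \ref{cl:ER} applies to $U\cap N(Y)$ whenever $|Y|\le s-2$. Start from
$Y=\varnothing$, and apply it for $s-1$ rounds, each time to all the sets produced in
the previous round. At most $sm(m\ell)^{s-2}=o(n)$ vertices of $U$ are lost.
\renewcommand{\qedsymbol}{$\diamond$}
\end{proof}

\begin{claim}\label{cl:pair}
For any $i$ and $j$, possibly equal, all but at most $tm\ell$ vertices of
$U\cap N(Y_i)$ see $Y_j$, or all but at most $tm\ell$ vertices of $U\cap N(Y_j)$
see $Y_i$.
\end{claim}

\begin{proof}
By Claim \ref{cl:two} and symmetry, we may assume that the set of vertices of
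$U\cap N(Y_i)$ which do not see $Y_j$ contains no sunflower with core $Y_i$. As
$|N(Y_i\cup\{v\})|\le t-1$ for $v\notin Y_i$, Claim \ref{cl:ER} bounds its size by
$m+(t-1)m\ell\le tm\ell$.
\renewcommand{\qedsymbol}{$\diamond$}
\end{proof}

It remains to count edges. Let $X$ consist of the vertices that lie in some $Y_i$ or
in two of the sets $N(Y_i)$, and let $X^*$ consist of the vertices with at least $s$
neighbors in $X$. By Observation \ref{ob:KST}, $|X|\le sk+tk^2$ and
$|X^*|\le t|X|^s$. So $k$, $m$, $|X|$, and $|X^*|$ are all bounded by a fixed power of
$\log n$. Set
\[
W_i=N(Y_i)\setminus X,\qquad U_i=(U\cap W_i)\setminus X^*,\qquad u_i=|U_i|.
\]
The sets $W_i$ are pairwise disjoint, and $\sum_iu_i=n-o(n)$ by Claim \ref{cl:cover}.

The neighbors in $X$ of a vertex $x\in U_i$ are exactly the $s-1$ vertices of $Y_i$.
Therefore, if $x$ sees $Y_j$, then it has at least $t-s$ neighbors in $W_j$. When
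$j=i$, it has at least $t-1$ of them, because $Y_i\cap N(Y_i)=\varnothing$. Using
Claim \ref{cl:pair}, we get for all $i\ne j$ that
\begin{align*}
|E_H(W_i,Y_i)|&\ge(s-1)u_i,\\
|E_H(W_i)|&\ge\tfrac{t-1}{2}\,(u_i-tm\ell),\\
|E_H(W_i,W_j)|&\ge(t-s)\big(\min\{u_i,u_j\}-tm\ell\big).
\end{align*}
These edge sets are pairwise disjoint, and hence
\begin{equation}\label{eq:main}
|E(H)|\ge\frac{2s+t-3}{2}\,n+(t-s)\sum_{i<j}\min\{u_i,u_j\}-o(n).
\end{equation}
Finally, Lemma \ref{lm:random}(ii) gives $u_i\le M$ for all $i$, where
$M=p^{s-1}n+n^{2/3}$. Thus,
\[
\sum_iu_i+2\sum_{i<j}\min\{u_i,u_j\}=\sum_{i,j}\min\{u_i,u_j\}
\ge\sum_{i,j}\frac{u_iu_j}{M}=\left(\frac1{p^{s-1}}-o(1)\right)n.
\]
So the sum in \eqref{eq:main} is at least $\frac12(p^{1-s}-1)n-o(n)$, and the theorem
follows.
\end{proof}

The two remarks below are not needed for Theorems \ref{th:upper}--\ref{th:new}. In
both, we keep the above notation, put $q=p^{s-1}$, and order the classes so that
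$u_1\ge u_2\ge\cdots\ge u_k$.

\begin{remark}\label{rm:harris}
Harris' inequality \cite{Har} states that decreasing events in $\Gnp$ are positively
correlated. So, for any $h$ given $(s-1)$-sets, a vertex outside them is a common
$G$-neighbor of none of them with probability at least $(1-q)^h$. These events are
independent for different vertices. For fixed $h$, the Chernoff and union bounds show
that \whp{} every choice of $h$ sets leaves at least $((1-q)^h-o(1))n$ such vertices.
Consequently,
\begin{equation}\label{eq:tail}
\sum_{i>h}u_i\ge\big((1-q)^h-o(1)\big)n.
\end{equation}
The sum in \eqref{eq:main} equals $\sum_{h\ge1}\sum_{i>h}u_i$. Applying
\eqref{eq:tail} to an arbitrarily large fixed number of values of $h$, we find that it
is at least $(1/q-1-o(1))n$. Together with Theorem \ref{th:upper}, this shows that
\whp{}
\[
(t-s)\left(\frac1q-1\right)-o(1)
\le\frac{\sat(\Gnp,K_{s,t})}{n}-\frac{2s+t-3}{2}
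\le(t-1)\left(\frac1q-1\right)+o(1).
\]
\end{remark}

\begin{remark}
Let $s=t$. If $Y_i$ and $Y_j$ are not completely joined in $H$, then a vertex of $U_i$
that sees $Y_j$ has a neighbor in $W_j$, and likewise with $i$ and $j$ interchanged.
For such a pair with $i\ne j$, Claim \ref{cl:pair} gives
$|E_H(W_i,W_j)|\ge\min\{u_i,u_j\}-tm\ell$. Any four indices include such a pair, since
otherwise $H$ contains $K_{2s-2,2s-2}$ and hence $K_{s,s}$. Splitting the indices into
consecutive quadruples, we may add $u_4+u_8+\cdots\ge\frac14\sum_{i>3}u_i$ to the right
side of \eqref{eq:main}. By \eqref{eq:tail}, \whp{}
\[
\sat\big(\Gnp,K_{s,s}\big)\ge\left(\frac{3s-3}{2}+\frac{(1-q)^3}{4}+o(1)\right)n.
\]
In view of this and Theorem \ref{th:new}, for all $t\ge s\ge2$ and $p\in(0,1)$ there is a
constant $c>1$ such that $\sat(\Gnp,K_{s,t})\ge c\,\sat(n,K_{s,t})$ \whp.
\end{remark}

\end{document}
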